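\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand\goes[1]{\overset{#1}{\rightsquigarrow}}
\newcommand\Ap{\mathcal{A}}
\newcommand\RR{\mathbb{R}}

\begin{document}

\title[Rewriting in arbitrary Artin--Tits groups]
{Rewriting in arbitrary Artin--Tits groups with one additional rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy conjectured that, in an Artin--Tits group, a word representing the
identity can always be emptied by braid relations, subword reversing and free
reduction, with no insertion of trivial factors. We prove this for every
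Artin--Tits group, provided that one more two-generator rule is allowed. For an
edge labelled $3$ the rule is $st^2\to t^{-1}s^2ts$. It is needed only on edges
that lie in a subgraph of type $A_3$, $B_3$ or $H_3$. The same rules carry any
word representing an element of a standard parabolic subgroup to a word over the
generators of that subgroup. Whether the additional rule can always be avoided
remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and labels $m_{s,t}$.
The associated \emph{Artin--Tits group} is
$$A=\Big\langle\, S\ \Big|\ \underbrace{sts\cdots}_{m_{s,t}}=
\underbrace{tst\cdots}_{m_{s,t}}\ \text{ for } s\neq t,\ m_{s,t}\neq\infty\,\Big\rangle .$$
For $T\subseteq S$, we write $A_T$ for the \emph{standard parabolic subgroup}
generated by $T$, and $W_T$ for the corresponding Coxeter group. The set $T$ is
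\emph{spherical} if $W_T$ is finite, and \emph{irreducible} if it spans a
connected subgraph of $\Gamma$. The element of $A$ represented by a word $w$ over
$S\cup S^{-1}$ is denoted by $\overline w$.

Tits solved the word problem in Coxeter groups by a finite list of rules that can
be read off the presentation. The following rules have been proposed to play the
same role in Artin--Tits groups \cite{Deh,DeG}.

\begin{defi}
The \emph{special transformations} of a word are as follows. Here $u=v$ is a
defining relation, read in either direction.
\begin{itemize}
\item \emph{Type $0$}: delete a factor $ss^{-1}$ or $s^{-1}s$.
\item \emph{Type $1$}: replace a factor $v$ by $u$, or $v^{-1}$ by $u^{-1}$.
\item \emph{Type $2$}: given factorizations $u=u_1u_2$ and $v=v_1v_2$, replace
$v_1^{-1}u_1$ by $v_2u_2^{-1}$ if $u_1,v_1$ are non-empty, or replace
$v_2u_2^{-1}$ by $v_1^{-1}u_1$ if $u_2,v_2$ are non-empty.
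\end{itemize}
\end{defi}

We write $w\goes{X}w'$ when transformations whose types belong to $X$ lead from
$w$ to $w'$. The empty word is denoted by $\varepsilon$.

\begin{conj}[Property $H$ \cite{Deh,DeG}]\label{conjH}
In every Artin--Tits group, $\overline w=1$ implies $w\goes{0,1,2}\varepsilon$.
\end{conj}

Dehornoy and Godelle \cite{DeG} proved the conjecture in FC type. Godelle and Rees
\cite{GoR} proved it in sufficiently large type, and Dehornoy, Holt and Rees
\cite{DHR} reformulated it in terms of multifraction reduction. Length
non-increasing rules are known when $\Gamma$ has no subgraph of type $A_3$ or
$B_3$ \cite{BCHMR}. On the other hand, Vernitski \cite{Ver} showed that
length non-increasing moves on boundedly many strands cannot untangle all trivial
braids. The word problem itself was recently shown to be decidable in every
Artin--Tits group \cite{OA2}, by an algorithm that computes with complexes of
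modules rather than with words.

Behind Conjecture~\ref{conjH} lies a question stated in the introduction of
\cite{GoR}: which transformations should be added to those of types $0$ and $1$
in order to handle \emph{all} Artin--Tits groups? We show that it is enough to
add type $2$ and the following rule.

\begin{defi}\label{deftype3}
Let $(s,t)$ be an ordered pair with $3\le m_{s,t}<\infty$. Let $us$ be the
alternating word in $s,t$ of length $m_{s,t}-1$ that ends with $s$. Let
$r\in\{s,t\}$ be the letter for which $ust=rus$ is a defining relation. A
transformation of \emph{type $3$} for $(s,t)$ replaces a factor $st^2$ by
$u^{-1}r^2us$, or replaces $(st^2)^{-1}$ by $(u^{-1}r^2us)^{-1}$.

The pair $(s,t)$ is \emph{essential} if $s$ and $t$ lie in a full subgraph of
$\Gamma$ of type $A_3$, $B_3$ or $H_3$. We write $3e$ for the type $3$
transformations of essential pairs.
\end{defi}

An essential pair has label $3$, $4$ or $5$, and the corresponding rules are
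$$st^2\to t^{-1}s^2ts,\qquad st^2\to t^{-1}s^{-1}t^2sts,\qquad
st^2\to t^{-1}s^{-1}t^{-1}s^2tsts .$$
In each case both sides are freely reduced and represent the same element.

\begin{theo}\label{TH1}
For every Artin--Tits group and every word $w$ over $S\cup S^{-1}$,
$$w\goes{0,1,2,3e}\varepsilon\iff\overline w=1 .$$
\end{theo}

This is the case $U=\emptyset$ of the next statement, which is a version of
Property~$H^+$ of \cite{GoR}.

\begin{theo}\label{TH2}
For every Artin--Tits group and every $U\subseteq S$, a word $w$ represents an
element of $A_U$ if and only if $w\goes{0,1,2,3e}w'$ for some word $w'$ over
$U\cup U^{-1}$.
\end{theo}

We do not prove Conjecture~\ref{conjH} in full, since we have not been able to
eliminate type $3e$. However, the theorem shows where a failure would have to
occur.

\begin{coro}\label{CO1}
\begin{enumerate}
\item Suppose that $\overline w=1$ and that $w$ cannot be emptied by types $0,1,2$.
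Then these types transform $w$ into a word with a factor $(st^2)^{\pm1}$ for some
essential pair $(s,t)$. They also transform $w$ into a word with a factor
$(t^2s)^{\pm1}$ for some essential pair.
\item If $\Gamma$ has no full subgraph of type $A_3$, $B_3$ or $H_3$, then
Theorems~\ref{TH1} and~\ref{TH2} hold with types $0,1,2$ alone.
\end{enumerate}
\end{coro}

Part (2) covers the sufficiently large groups of \cite{GoR}, as well as all
two-dimensional and all even Artin--Tits groups. It is close to what the rules of
\cite{BCHMR} provide. The substance of our theorems is that they need no
hypothesis on $\Gamma$.

Our framework comes from the preprints \cite{OA1,OA2}, which prove the $K(\pi,1)$
and parabolic intersection conjectures. We owe to them the idea of letting $A$ act
on an object placed at an extra vertex, of counting the result layer by layer, and
of ordering spherical cosets by the harmonic extension of these counts. The
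lowering of paths with respect to such a height appears in \cite{OA2}. The use of
extreme degrees goes back to Brav and Thomas \cite{BrT}, and actions for arbitrary
labels are constructed in \cite{HeL}. We use no theorem from these papers, and we
work with preprojective algebras instead of zigzag algebras. Our new ingredient is
Proposition~\ref{propgood}, which lowers a path inside a spherical coset
\emph{by means of the allowed transformations}.

Section~\ref{sec:sph} describes what the transformations can do inside a spherical
coset; type $3$ enters only through Lemma~\ref{lemdouble}. Section~\ref{sec:layers}
constructs the layers and proves their convexity. Section~\ref{sec:good} combines
the two to obtain Proposition~\ref{propgood}. The theorems are deduced in
Section~\ref{sec:final}.

\section{Special transformations in a spherical coset}\label{sec:sph}

\subsection{Preliminaries}
Elements of $A$ are called \emph{chambers}. Once its initial chamber is chosen, a
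word is a path in the Cayley graph. We say that a positive letter goes \emph{up}
and that a negative letter goes \emph{down}. Each of our types of transformation
is stable under inversion of words.

A \emph{spherical coset} is a coset $C=gA_T$ with $T$ spherical, and $|T|$ is its
\emph{rank}. For $a,b\in C$, we write $a\le b$ if $a^{-1}b$ is represented by a
positive word over $T$. We use the following classical facts \cite{BrS,Del,VdL}.
\begin{itemize}
\item The group $A_T$ has the Artin--Tits presentation on $T$, and
$A_T\cap A_{T'}=A_{T\cap T'}$.
\item Two positive words for the same element of $A_T$ are related by type $1$.
\item The poset $(C,\le)$ is a lattice. A coset $gA_{T'}\subseteq C$ with
$T'\subseteq T$ is a sublattice, and it contains every interval whose ends it
contains.
\end{itemize}
We denote by $\Delta_T$ the positive lift of the longest element of $W_T$.

\begin{lemm}\label{lemfrac}
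Let $w$ be a path from $a$ to $b$ in a spherical coset. Types $0,1,2$ transform
$w$ into any given path that goes up from $a$ to $a\vee b$ and then down to $b$.
They also transform it into any given path that goes down from $a$ to $a\wedge b$
and then up to $b$.
\end{lemm}

\begin{proof}
Right reversing deletes factors $s^{-1}s$, and replaces $s^{-1}t$ by $vu^{-1}$,
where $sv=tu$ is a defining relation. It consists of transformations of types $0$
and $2$. In spherical type it terminates, with a word $PQ^{-1}$ where $P,Q$ are
positive \cite{Deh,DeG}. Using type $1$, we make $P$ and $Q$ end with the same word
for their greatest common right divisor, which we then cancel. The path now peaks
at $a\vee b$, and type $1$ adjusts its two halves. The second assertion is
symmetric.
\end{proof}

\subsection{Apartments}
Set $a_{s,t}=2\cos(\pi/m_{s,t})$ for $s\ne t$, with $a_{s,t}=2$ if $m_{s,t}=\infty$.
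Fix a spherical coset $C=gA_T$. Let $V=\RR^T$ have basis $(\alpha_s)$, with the
inner product $(\alpha_s,\alpha_s)=2$, $(\alpha_s,\alpha_t)=-a_{s,t}$. Let
$(\omega_s)$ be the dual basis and $\Sigma$ the closed cone that it spans. The
group $W_T$ acts on $V$ as a reflection group. Its reflecting hyperplanes are
called \emph{walls}, and the facets of the cones $\sigma\Sigma$ are called
\emph{panels}.

For $k\in C$ and a reduced expression $\sigma=s_1\cdots s_l$ in $W_T$, put
$k[\sigma]=ks_1^{-1}\cdots s_l^{-1}$. These chambers form the \emph{apartment}
$\Ap_k$, which is the interval $[k\Delta_T^{-1},k]$. When working in $\Ap_k$ we
identify $k[\sigma]$ with the cone $\sigma\Sigma$, and call $\sigma\omega_r$ its
\emph{$r$-vertex}.

Let $N(a)$ be the set of walls that separate $a\in\Ap_k$ from $k$. Then $a\le b$ if
and only if $N(b)\subseteq N(a)$. In particular, for $c\in\Ap_k$, the union of the
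chambers of $[c,k]$ is a convex cone.

\begin{lemm}\label{lemgallery}
Let $a,b\in\Ap_k$. Types $0,1,2$ transform any path in $C$ from $a$ to $b$ into any
given minimal gallery of $\Ap_k$ from $a$ to $b$.
\end{lemm}

\begin{proof}
Let $a'$ be the second chamber of the gallery. The wall between $a$ and $a'$
separates $a$ from $b$. If $a'>a$, then $N(a')\supseteq N(a)\cap N(b)$, so
$a'\le a\vee b$. If $a'<a$, then $N(a')\subseteq N(a)\cup N(b)$, so
$a'\ge a\wedge b$. In both cases Lemma~\ref{lemfrac} produces a path whose first
edge leads to $a'$. We conclude by induction on the length of the gallery.
\end{proof}

\subsection{Double walls}\label{sec:double}
In this subsection we fix $k,e\in C$ and $t\in T$ with $kt\le e$. We work in
$\Ap_k$, and we let $H=\alpha_t^{\perp}$.

A chamber $a\in\Ap_k$ is \emph{low} if $H\in N(a)$, that is, if $a\le kt^{-1}$. If
$k[\sigma]$ is not low, then it equals $(kt)[t\sigma]$, so it belongs to $\Ap_{kt}$.

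A \emph{border chamber} is a low chamber $c$ with a panel in $H$. Its \emph{letter}
is the generator $r$ such that $cr$ lies across that panel. Writing $cr=k[\sigma]$,
we have $c=k[\sigma r]$ and $\sigma r=t\sigma$. Both sides of the last equality are
reduced, so it lifts to $A$, and gives
\begin{equation}\label{eqdouble}
cr^2=(kt)[\sigma]\le e .
\end{equation}
Thus $H$ can be crossed twice in succession, at any of its panels, without
exceeding~$e$.

\begin{lemm}\label{lemdouble}
Let $a$ be low, and let $p$ be a positive path from $a$ to $e$. There is a border
chamber $c\le a$ with the following property. For every $a'\in[c,k]$, types
$0,1,2,3$ transform $p$ into a path that goes down from $a$ to $a\wedge a'$, then up
to $a'$, and then up to $e$. Only pairs of elements of $T$ are used for type $3$.
\end{lemm}

\begin{proof}
Consider paths of the following shape, where $c$ is a border chamber with letter
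$r$. The path goes down from $a$ to $a\wedge c$, goes up to $c$, reads $r^2$, and
then goes up to $e$. Type $1$ gives $p$ this shape, with $c=kt^{-1}$ and $r=t$.

Suppose that $a\wedge c\ne c$, and let $s$ be the letter read just before $r^2$.
Write $cr=k[\sigma]$. Since $cs^{-1}\ge a\wedge c$, the chamber $cs^{-1}$ belongs to
$\Ap_k$. Hence $\ell(\sigma rs)=\ell(\sigma)+2$, and in particular $s\neq r$. Since
$\sigma rs=t\sigma s$, we also have $\ell(\sigma s)>\ell(\sigma)$. So $\sigma$ is
the shortest element of $\sigma W_{\{r,s\}}$, and the chamber
$c'=cr\Delta_{\{r,s\}}^{-1}$ belongs to $\Ap_k$.

Let $us$ be the alternating word in $r,s$ of length $m_{r,s}-1$ that ends with $s$,
and let $usr=r'us$ be the defining relation. Then $c=c'us$. The relation shows that
the edges from $c'$ to $c'r'$ and from $c$ to $cr$ cross the same wall. So $c'$ is a
border chamber with letter $r'$, and $c'<c$. Replace the factor $sr^2$ by
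$u^{-1}r'^2us$. This is a transformation of type $3$, or a pair of commutations if
$m_{r,s}=2$. Now apply Lemma~\ref{lemfrac} to the part of the new path that ends at
$c'$. We obtain a path of the required shape for $c'$.

Since $\Ap_k$ is finite, we eventually reach a border chamber $c\le a$. The path
then goes down from $a$ to $c$ and up to $e$. For $a'\in[c,k]$, type $1$ makes the
descending part pass through $a\wedge a'$. Lemma~\ref{lemfrac} turns the rest of the
path into a positive path from $a\wedge a'$ to $e$ through $a'$.
\end{proof}

To a low chamber $a=k[\sigma]$ we attach the positive root
$\beta(a)=-\sigma^{-1}\alpha_t$. The next lemma identifies some chambers that
Lemma~\ref{lemdouble} allows us to reach.

\begin{lemm}\label{lemreach}
Let $a=k[\sigma]$ be low, and let $c\le a$ be a border chamber.
\begin{enumerate}
\item If $(\beta(a),\alpha_s)>0$, then $k[\sigma s]\in[c,k]$.
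\item If the cone $a$ contains $-\alpha_t$, then the cone $c$ contains $-\omega_s$
for every neighbour $s$ of $t$ in $T$.
\end{enumerate}
\end{lemm}

\begin{proof}
The chambers $c$ and $kt^{-1}$ both have a panel in $H$, and lie on the same side of
$H$. Hence the set of walls that separate them, namely $N(c)\setminus\{H\}$, is
invariant under the reflection $t$.

(1) There is nothing to prove if $k[\sigma s]>a$. Otherwise $\gamma=\sigma\alpha_s$
is a positive root, and we must show that $\gamma^\perp\in N(c)$. We have
$\gamma\neq\alpha_t$ and $\beta(a)\ne\alpha_s$, since $a$ is low and $\gamma$ is
positive. So $t\gamma$ is a positive root. Moreover
$$\sigma^{-1}t\gamma=\alpha_s-(\beta(a),\alpha_s)\,\beta(a)$$
has a negative coordinate, so it is a negative root. Therefore
$(t\gamma)^\perp\in N(a)\setminus\{H\}\subseteq N(c)\setminus\{H\}$. By invariance,
$\gamma^\perp\in N(c)$.

(2) Let $\gamma$ be a positive root. If $(\gamma,\alpha_t)>0$, then $\gamma$ is
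negative at the point $-\alpha_t$, so $\gamma^\perp\in N(a)\subseteq N(c)$. If
$(\gamma,\alpha_t)<0$, the same argument applies to $t\gamma$, and again
$\gamma^\perp\in N(c)$ by invariance. So $c=-\tau\Sigma$, where every wall between
$\Sigma$ and $\tau\Sigma$ is orthogonal to $H$. By induction along a reduced
expression, $\tau$ is a product of generators $q$ with $m_{q,t}=2$. These generators
fix $\omega_s$.
\end{proof}

\section{Layers}\label{sec:layers}
From now on we fix a subset $U\subseteq S$.

\subsection{An action on complexes of modules}
We first unfold $\Gamma$, in the manner of \cite{Cri}. For each pair
$\{s,t\}\subseteq S$ with $s\neq t$, let $I_{s,t}$ be a path with $m_{s,t}-1$
vertices, or a triangle if $m_{s,t}=\infty$. The adjacency matrix of $I_{s,t}$ has a
positive eigenvector with eigenvalue $a_{s,t}$. Let $I$ be the product of the vertex
sets of these graphs. Let $d\colon I\to\RR_{>0}$ be the product of the eigenvectors,
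normalized so that $\sum_i d(i)=1$.

We define a graph $\widetilde\Gamma$ with vertex set
$(S\times I)\sqcup\{*,\circ\}$. We say that $(s,i)$ lies \emph{over} $s$. The edges
are as follows.
\begin{itemize}
\item For $s\neq t$, we join $(s,i)$ to $(t,j)$ when the $\{s,t\}$-coordinates of $i$
and $j$ are adjacent and all their other coordinates agree.
\item We join $*$ to $(s,i)$ when $s\notin U$.
\item We join $\circ$ to every other vertex by two edges. This only serves to make
$\widetilde\Gamma$ connected and not Dynkin.
\end{itemize}

Let $\Pi$ be the completed preprojective algebra of $\widetilde\Gamma$ over
$\mathbb C$. Modules are finite-dimensional left modules, and $E_\nu$ is the simple
module at the vertex $\nu$. For a module $M$ and a vertex $\nu$, the arrows give maps
$$M_\nu\xrightarrow{\ \mathrm{out}\ }\bigoplus_{\nu'\sim\nu}M_{\nu'}
\xrightarrow{\ \mathrm{in}\ }M_\nu ,\qquad \mathrm{in}\circ\mathrm{out}=0 ,$$
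with one summand for each edge at $\nu$. The kernel of $\mathrm{out}$ is a submodule.
The map $\mathrm{in}$ is onto if and only if $E_\nu$ is not a quotient of $M$.

Let $\mathcal D$ be the derived category of complexes over $\Pi$ with
finite-dimensional total cohomology. Put $J_\nu=\Pi(1-e_\nu)\Pi$ and
$\Psi_\nu=J_\nu\otimes^{\mathbf L}_\Pi-$. We need the following facts about the
tilting ideals $J_\nu$; see \cite[\S III.1]{BIRS}, and also \cite{IyR,BaK}.
\begin{itemize}
\item Each $\Psi_\nu$ is an autoequivalence of $\mathcal D$, with inverse
$\mathbf R\mathrm{Hom}_\Pi(J_\nu,-)$. Up to isomorphism, $\Psi_\nu$ and $\Psi_{\nu'}$
commute if $\nu,\nu'$ are not joined, and satisfy the braid relation of length $3$
if they are joined by a single edge.
\item We have $e_{\nu'}J_\nu=e_{\nu'}\Pi$ for $\nu'\ne\nu$, and there is an exact
sequence $0\to e_\nu\Pi\to\bigoplus_{\nu'\sim\nu}e_{\nu'}\Pi\to e_\nu J_\nu\to0$.
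\end{itemize}
So $\Psi_\nu$ does not change the dimension of any cohomology module at a vertex
$\nu'\ne\nu$. For a module $M$, the complex $\Psi_\nu M$ has cohomology only in
degrees $-1$ and $0$. In degree $-1$ it is $\ker(\mathrm{out})$. In degree $0$ it is
$J_\nu\otimes_\Pi M$, which is obtained from $M$ by replacing $M_\nu$ with
$\mathrm{coker}(\mathrm{out})$; its map $\mathrm{in}$ at $\nu$ is onto.

Let $\Psi_s$ be the product of the commuting functors $\Psi_\nu$ with $\nu$ over $s$.
If $m=m_{s,t}$ is finite, the vertices over $s$ and $t$ span a disjoint union of
graphs $A_{m-1}$, each with its bipartite colouring. In the Coxeter group of such a
graph, both alternating products of $m$ colour classes are reduced expressions of the
longest element \cite[Ch.~V, \S6, Ex.~2]{Bou}. So $s\mapsto\Psi_s$ defines a left
action of $A$ on the isomorphism classes of objects of $\mathcal D$.

For a module $M$, put $R_sM=H^0(\Psi_sM)$. The functor $R_s$ is right exact, and
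$R_sM$ has no simple quotient over $s$. If $Y\in\mathcal D$ has no cohomology above
degree $n$, then neither has $\Psi_sY$, and
\begin{equation}\label{eqtop}
H^n(\Psi_sY)=R_sH^n(Y).
\end{equation}
For a reduced expression $\sigma=s_1\cdots s_l$, the module
$R_\sigma M=R_{s_l}\cdots R_{s_1}M$ therefore depends only on $\sigma$, up to
isomorphism.

Let $T$ be spherical, and let $\sigma_T$ be the longest element of $W_T$. We have
$R_sE_\nu=0$ for $\nu$ over $s$, and any $s\in T$ begins a reduced expression of
$\sigma_T$. By right exactness,
\begin{equation}\label{eqkill}
R_{\sigma_T}M=0\quad\text{for every module $M$ supported over $T$.}
\end{equation}

\subsection{Dimension vectors and convexity}
For a module $M$, define $[M]\in\RR^S$ by $[M]_s=\sum_id(i)\dim M_{(s,i)}$. Let
$\kappa_s(M)$ be the same weighted sum for the kernels of the maps $\mathrm{out}$
over $s$. Put $\epsilon_s=2\dim M_\circ+\dim M_*$ if $s\notin U$, and
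$\epsilon_s=2\dim M_\circ$ if $s\in U$. For $x\in\RR^S$, put
$$\delta_s(x)=2x_s-\sum_{t\ne s}a_{s,t}x_t-\epsilon_s ,$$
and write $\delta_s(M)$ for $\delta_s([M])$. By the choice of $d$, the weighted
dimension of the targets of the maps $\mathrm{out}$ over $s$ is $2[M]_s-\delta_s(M)$.
Hence
\begin{equation}\label{eqrefl}
[R_sM]_s=[M]_s-\delta_s(M)+\kappa_s(M).
\end{equation}
If $M$ has no simple quotient over $s$, then the maps $\mathrm{in}$ over $s$ are onto.
Since $\mathrm{in}\circ\mathrm{out}=0$, the maps $\mathrm{out}$ then have weighted rank
at most $[M]_s-\delta_s(M)$. So
\begin{equation}\label{eqsocle}
\kappa_s(M)\ge\delta_s(M)\quad\text{if $M$ has no simple quotient over $s$.}
\end{equation}

Let $T$ be spherical. The Gram matrix of $(\alpha_s)_{s\in T}$ is positive definite
with non-positive entries off the diagonal, so its inverse has non-negative entries.
Hence there is a unique vector $\bar x$ that agrees with $[M]$ outside $T$ and
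satisfies $\delta_s(\bar x)=0$ for all $s\in T$, and this vector is non-negative. We
call it the \emph{harmonic extension} of $[M]$ over $T$.

Put $f(M)=[M]-\bar x\in V$, so that $(f(M),\alpha_s)=\delta_s(M)$ for $s\in T$. The
modules $R_\sigma M$ with $\sigma\in W_T$ all have the same harmonic extension. Define
$F_M\colon V\to\RR$ by
$$F_M(y)=\big(\sigma f(R_\sigma M),\,y\big)\qquad\text{for }y\in\sigma\Sigma .$$
Thus $F_M(\sigma\omega_r)=f_r(R_\sigma M)$. This function is a variant of the support
functions of the polytopes studied in \cite{BaK,BKT}.

\begin{lemm}\label{lemconvex}
The function $F_M$ is well defined and convex. In particular
$F_M(y)\ge(f(M),y)$ for all $y\in V$.
\end{lemm}

\begin{proof}
Equation \eqref{eqrefl} says that $f(R_sM)=s\,f(M)+\kappa_s(M)\alpha_s$. So, if
$\ell(\sigma s)>\ell(\sigma)$, the linear form used on $\sigma s\Sigma$ is the one used
on $\sigma\Sigma$ plus
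\begin{equation}\label{eqkink}
y\mapsto-\kappa_s(R_\sigma M)\,(\sigma\alpha_s,y).
\end{equation}
This term vanishes on the common panel and is non-negative on $\sigma s\Sigma$. So $F_M$
is continuous, and convex across every panel. It is therefore convex along generic
lines, and hence along all lines.
\end{proof}

For $Y\in\mathcal D$ and $n\in\mathbb Z$, put
$$L_n(Y)=\{g\in A\mid H^i(g^{-1}\cdot Y)=0\text{ for all }i>n\}.$$

\begin{lemm}\label{lemjoin}
If $g\in L_n(Y)$, then $gs^{-1}\in L_n(Y)$ for all $s\in S$. If $a,b\in L_n(Y)$ lie in a
common spherical coset, then $a\vee b\in L_n(Y)$.
\end{lemm}

\begin{proof}
The first assertion was noted before \eqref{eqtop}. For the second, apply right
reversing to a path from $a$ down to $a\wedge b$ and up to $b$. It ends with a path
through a common upper bound of $a$ and $b$. So it suffices to show that if $gs$ and
$gt$ lie in $L_n(Y)$ and $m_{s,t}<\infty$, then so does $k=g\Delta_{\{s,t\}}$.

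Suppose not, and let $M$ be the top non-zero cohomology module of $k^{-1}\cdot Y$. Let
$E_\nu$ be a simple quotient of $M$. By \eqref{eqtop}, we have $R_\sigma M=0$, and hence
$R_\sigma E_\nu=0$, for both elements $\sigma\in W_{\{s,t\}}$ of length $m_{s,t}-1$. So
$\nu$ lies over $s$ or $t$, say $\nu=(s,i)$. Take $\sigma=tst\cdots$, and apply
Lemma~\ref{lemconvex} with $T=\{s,t\}$. It gives $F_{E_\nu}(y)\ge d(i)(\alpha_s,y)>0$ in
the interior of $\sigma\Sigma$. The harmonic extension is zero here, so this contradicts
$R_\sigma E_\nu=0$.
\end{proof}

\begin{lemm}\label{lemlinear}
If a module $Q$ has no simple submodule over $T$, then $F_Q$ is linear.
\end{lemm}

\begin{proof}
Let $D$ denote vector space duality, combined with the anti-automorphism of $\Pi$ that
reverses arrows. By adjunction, $D\Psi_s\simeq\Psi_s^{-1}D$. For $s\in T$, the complex
$\Psi_sQ$ is a module, so $s\in L_0(DQ)$. By Lemma~\ref{lemjoin}, the set $L_0(DQ)$
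contains the interval $[1,\Delta_T]$. Dualizing back, $\Psi_{s_l}\cdots\Psi_{s_1}Q$ has no
cohomology in negative degrees whenever $s_1\cdots s_l$ is reduced in $W_T$. So all the
terms \eqref{eqkink} vanish.
\end{proof}

The last lemma of this section will handle a case of equality.

\begin{lemm}\label{lempole}
Let $s,t\in T$ be neighbours. Suppose that $M$ has no simple quotient over $t$, and that
$F_M(-\alpha_t)\le0$. Then $F_M(\omega_s)+F_M(-\omega_s)=0$.
\end{lemm}

\begin{proof}
Let $Q$ be the quotient of $M$ by any submodule supported over $T$. It has the same
harmonic extension as $M$. Right exactness and Lemma~\ref{lemconvex} give
$$0\ge F_M(-\alpha_t)\ge F_Q(-\alpha_t)\ge-\delta_t(Q).$$
So $\delta_t(Q)\ge0$. Apply this to the quotient of $Q$ by the kernels of its maps
$\mathrm{out}$ over $t$. We get $\delta_t(Q)\ge2\kappa_t(Q)$. By \eqref{eqsocle} we also have
$\kappa_t(Q)\ge\delta_t(Q)$. Hence $\delta_t(Q)=0$ for every such $Q$.

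Let $M'$ be the largest submodule of $M$ supported over $T$. Compare consecutive terms of a
composition series of $M'$. By the previous paragraph, each factor lies over a generator $q$
with $(\alpha_q,\alpha_t)=0$. In particular $[M']_s=0$, so
$F_M(\omega_s)=F_{M/M'}(\omega_s)$. The point $-\omega_s$ lies in $\sigma_T\Sigma$, and
$R_{\sigma_T}M=R_{\sigma_T}(M/M')$ by \eqref{eqkill}. So
$F_M(-\omega_s)=F_{M/M'}(-\omega_s)$. Finally, $F_{M/M'}$ is linear by
Lemma~\ref{lemlinear}.
\end{proof}

\section{Good paths}\label{sec:good}

For $g\in A$, put $X_g=g^{-1}\cdot E_*$. Then $X_{gs^{-1}}=\Psi_sX_g$, and $X_g=E_*$ for
$g\in A_U$. Fix $n\ge0$, and write
$$L=L_n=L_n(E_*),\qquad x(g)=[H^n(X_g)] .$$
We call $H^n(X_g)$ the \emph{$n$-th layer} at $g$. The numbers $\epsilon_s$ do not depend on
$g$: we have $\epsilon_s=1$ if $n=0$ and $s\notin U$, and $\epsilon_s=0$ otherwise. The
coordinate $x_r(g)$ is unchanged when $g$ is multiplied on the right by a generator other
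than $r$.

In this section $C$ is a coset of a spherical subgroup $A_T$. The vectors $x(g)$ with $g\in C$
have a common harmonic extension $\bar x(C)$ over $T$. We put $f(g)=x(g)-\bar x(C)\in V$. For
$k\in C\cap L$, we write $F_k$ for the function $F_M$ with $M=H^n(X_k)$. By \eqref{eqtop}, the
value of $F_k$ at the $r$-vertex of $a\in\Ap_k$ is $f_r(a)$.

\begin{lemm}\label{lemline}
Let $g\in C$ and $s\in T$, and suppose that $gs^j\in L$ for some $j\ge1$. Then
$$f_s(g)+f_s(gs^j)\ \ge\sum_{q\in T\setminus\{s\}}a_{s,q}f_q(g).$$
If $j\ge2$, then $(f(g),\alpha_s)\ge0$.
\end{lemm}

\begin{proof}
For $j=1$, this is \eqref{eqrefl}. For $1\le i<j$, the $n$-th layer at $gs^i$ is obtained by
applying $R_s$ to the one at $gs^{i+1}$. So it has no simple quotient over $s$, and
\eqref{eqrefl} and \eqref{eqsocle} give $f_s(gs^{i-1})\ge f_s(gs^i)$. Combine these inequalities
with the case $j=1$ at the edge from $gs^{j-1}$ to $gs^j$ to get the first assertion. Combine
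the inequality for $i=1$ with the case $j=1$ at the edge from $g$ to $gs$ to get the second.
\end{proof}

\begin{defi}
A chamber $g\in C$ is \emph{non-positive} if $f_r(g)\le0$ for some $r\in T$, and
\emph{negative} if $f_r(g)<0$ for some $r\in T$. A path in $C$ is \emph{good} if all its chambers
lie in $L$ and, for each of its edges $\{g,gs\}$, there is $r\in T\setminus\{s\}$ with
$f_r(g)\le0$.
\end{defi}

The goal of this section is the following result.

\begin{prop}\label{propgood}
Let $w$ be a path in $C$ from a non-positive chamber $a\in L$ to a negative chamber $b\in L$.
Then types $0,1,2,3e$ transform $w$ into a good path.
\end{prop}

\subsection{The irreducible case}
In this subsection $T$ is irreducible, $|T|\ge2$, and type $3$ is allowed for all pairs in $T$.

\begin{lemm}\label{lemwalk}
Let $e\in C\cap L$, and let $p$ be a positive path in $C$ from a non-positive chamber $a$ to $e$.
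Then $p\goes{0,1,2,3}w'p'$, where $w'$ is a good path from $a$ to a non-positive chamber
$a'\in\Ap_e$, and $p'$ is positive. If $a$ is negative, then $a'$ can be taken negative.
\end{lemm}

\begin{proof}
We start from $a\in\Ap_a$, and move the top of the apartment up to $e$ one letter at a time. So
it suffices to treat the following situation: $a\in\Ap_k$ and $kt\le e$, and we must move $a$
into $\Ap_{kt}$. We use the notation of Section~\ref{sec:double}. Nothing needs to be done unless
$a$ is low. All the chambers below lie under $e$, and hence in $L$.

\emph{Step 1: every low chamber $a$ satisfies}
\begin{equation}\label{eqslope}
\sum_{s\in T}(\beta(a),\alpha_s)\,f_s(a)\ \ge\ 0 .
\end{equation}
The left side is $(f(a),\beta(a))$, which is the derivative of $F_k$ in the direction $-\alpha_t$
on the cone $a$. If $a$ is a border chamber with letter $r$, then $\beta(a)=\alpha_r$, and
\eqref{eqslope} follows from \eqref{eqdouble} and Lemma~\ref{lemline}. In general, the line
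through a generic point of $a$ with direction $-\alpha_t$ leaves $H$ through a border chamber
before reaching that point. By convexity, the derivative does not decrease along this line.

\emph{Step 2: ordinary moves.} Write $a=k[\sigma]$ and $\beta=\beta(a)$. Call $s$ a
\emph{descent} if $(\beta,\alpha_s)>0$. There is at least one descent, since $(\beta,\beta)>0$.
Call $r$ a \emph{witness} if $f_r(a)\le0$; when $a$ is to remain negative, require $f_r(a)<0$
instead.

Suppose that there are a descent $s$ and a witness $r\ne s$. By Lemmas~\ref{lemdouble} and
\ref{lemreach}(1), we can transform the positive path from $a$ to $e$ into the edge from $a$ to
$k[\sigma s]$, followed by a positive path to $e$. This edge is good, and $r$ is still a witness
at its end. If $\beta=\alpha_s$, we have crossed $H$ and we are done. Otherwise the new chamber is
low, and its root $s\beta$ has a smaller sum of coordinates than $\beta$. So only finitely many
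ordinary moves can be made.

\emph{Step 3: the exceptional case.} Suppose that no ordinary move is available. Then some $r$ is
both the only descent and the only witness. For $s\neq r$, we have $(\beta,\alpha_s)\le0$ and
$f_s(a)\ge0$, so every term of \eqref{eqslope} is at most $0$. Hence every term vanishes. In
particular $f_r(a)=0$, so this case does not arise when $a$ is to remain negative. It follows that
$f_s(a)>0$, and so $(\beta,\alpha_s)=0$, for all $s\ne r$. Thus the $r$-vertex $y$ of $a$ is a
positive multiple of $-\alpha_t$, and $F_k(y)=0$.

Let $s$ be a neighbour of $t$ in $T$. Since $kt\in L$, the $n$-th layer at $k$ has no simple
quotient over $t$. By Lemma~\ref{lempole}, one of the two points $z=\pm\omega_s$ satisfies
$F_k(z)\le0$. Let $c$ be the border chamber given by Lemma~\ref{lemdouble}. The convex cone formed
by $[c,k]$ contains $y$ and $\omega_s$. By Lemma~\ref{lemreach}(2), it also contains $-\omega_s$.

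So, for all small $\lambda>0$, the point $y+\lambda z$ lies in some fixed chamber $a'\in[c,k]$, and
this chamber contains $y$. We have $F_k(y+\lambda z)\le0$ by convexity, and $y+\lambda z$ is not a
multiple of $y$. Since $f_r(a')=F_k(y)=0$, it follows that $f_q(a')\le0$ for some $q\ne r$.

By Lemma~\ref{lemdouble}, we can move from $a$ to $a'$ through $a\wedge a'$. This path stays in the
coset $aA_{T\setminus\{r\}}$, so it is good. We have $\beta(a')=\beta$, and now $a'$ admits an
ordinary move, with descent $r$ and witness $q$. So the process continues, and it ends by crossing
$H$.
\end{proof}

\begin{lemm}\label{lemirred}
If $T$ is irreducible and $|T|\ge2$, then Proposition~\ref{propgood} holds with type $3$ for pairs
in $T$ in place of type $3e$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lemjoin}, the chamber $e=a\vee b$ lies in $L$. By Lemma~\ref{lemfrac}, we may assume
that $w$ goes up to $e$ and then down. Apply Lemma~\ref{lemwalk} to the first half of $w$ and to the
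inverse of its second half. It remains to treat a path from a non-positive chamber $a'\in\Ap_e$ to a
negative chamber $b'\in\Ap_e$.

Choose vertices $y$ of $a'$ and $z$ of $b'$ with $F_e(y)\le0$ and $F_e(z)<0$. By convexity, $F_e$ is
negative on the segment $[y,z]$, except possibly at $y$. In particular the segment avoids $0$.

Choose generic interior points of $a'$ and $b'$ converging to $y$ and $z$. The segments joining them
define minimal galleries from $a'$ to $b'$, and one of these galleries occurs infinitely often. Each
panel that it crosses meets $[y,z]$. So each such panel contains a non-zero point where $F_e\le0$, and
therefore a vertex where $F_e\le0$. This gallery is a good path, and Lemma~\ref{lemgallery} transforms
our path into it.
\end{proof}

\subsection{The dihedral case}
In rank two, type $3$ can be avoided.

\begin{lemm}\label{lemdih}
If $T=\{s,t\}$ and $3\le m=m_{s,t}<\infty$, then Proposition~\ref{propgood} holds with types $0,1,2$
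alone.
\end{lemm}

\begin{proof}
A \emph{line} is a coset $g\langle s\rangle$ or $g\langle t\rangle$ contained in $C$. Its \emph{value}
is $f_t(g)$ or $f_s(g)$, respectively. By Lemma~\ref{lemirred}, there exists a good path from $a$ to
$b$. So there is a sequence of lines $\Lambda_0\ni a,\ \Lambda_1,\ \ldots,\ \Lambda_l\ni b$, with values
$\phi_i\le0$ and $\phi_l<0$, in which consecutive lines meet at a chamber of $L$. Take $l$ minimal.

For $0<i<l$, the two meeting chambers on $\Lambda_i$ are distinct. So Lemma~\ref{lemline} gives
$\phi_{i-1}+\phi_{i+1}\ge2\cos(\pi/m)\,\phi_i$. Suppose that $l\ge m$. Multiply the inequality of index
$l-m+j$ by $\sin(j\pi/m)$, and sum over $0<j<m$. We obtain $\phi_{l-m}+\phi_l\ge0$, which is false.
Hence $l<m$.

The path $w'$ that follows these lines from $a$ to $b$ is good. It is a freely reduced word with at most
$m$ syllables, a syllable being a maximal power of one generator. The length of a positive alternating
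factor of $w'$ is at most the number of positive syllables, and similarly for negative factors. So the
maximal lengths of the two kinds of factor add up to at most $m$. By the criterion of Mairesse and
Math\'eus \cite{MaM}, this implies that $w'$ is geodesic.

In a dihedral Artin--Tits group, types $0,1,2$ transform every word into a geodesic word, and transform
any two geodesic words for the same element into one another
\cite[Corollaries 2.16 and 3.10]{GoR}. Hence $w\goes{0,1,2}w'$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Proposition~\ref{propgood}]
Suppose first that $T$ is irreducible. If $|T|=1$, then Lemma~\ref{lemline} forces $a=b$, and $w$ reduces
to the empty path. If $|T|=2$, we use Lemma~\ref{lemdih}. If $|T|\ge3$, then every edge of $T$ lies in a
connected subgraph of $T$ with three vertices, which has type $A_3$, $B_3$ or $H_3$. So every pair used in
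Lemma~\ref{lemirred} is essential.

In general, choose $r$ and $q$ with $f_r(a)\le0$ and $f_q(b)<0$. Let $T_1$ be the component of $T$ that
contains $q$. Lemma~\ref{lemfrac} and commutations transform $w$ into a path $w_1w_2$ lying under
$a\vee b$, where $w_1$ is over $T_1$ and $w_2$ is over $T\setminus T_1$. This path lies in $L$. The path
$w_2$ is good, since $f_q$ is constant along it. If $r\notin T_1$, then $w_1$ is good for the same reason.
If $r\in T_1$, we apply the irreducible case to $w_1$. This is legitimate because the harmonic extensions
over $T$ and over $T_1$ agree on $T_1$.
\end{proof}

\section{Proof of Theorems~\ref{TH1} and~\ref{TH2}}\label{sec:final}

\subsection{Heights}
We keep $n\ge0$ fixed. The \emph{height} of a spherical coset $C$ is
$$h(C)=\sum_{s\in S}\bar x(C)_s\ \ge0 .$$
It is a non-negative linear combination of the dimensions of a layer at the vertices of
$\widetilde\Gamma$. The coefficients depend only on the set $T$ defining $C$. So all heights lie in a
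finitely generated submonoid of $\RR_{\ge0}$, and they form a well-ordered set.

\begin{lemm}\label{lemheight}
Let $C=gA_T$ be a spherical coset. Put $\delta_s=\delta_s(\bar x(C))$ and
$P=\{s\in S\mid\delta_s>0\}$.
\begin{enumerate}
\item For $T'\subseteq T$, we have $h(gA_{T'})-h(C)=\sum_{r\in T\setminus T'}\lambda_rf_r(g)$, with all
$\lambda_r>0$.
\item For a spherical set $T'\supseteq T$, we have
$h(C)-h(gA_{T'})=\sum_{s\in T'\setminus T}\lambda_s\delta_s$, with all $\lambda_s>0$.
\item If $Z$ is spherical and $\delta_s=0$ for all $s\in Z$, then $Z\cup P$ is spherical.
\end{enumerate}
\end{lemm}

\begin{proof}
Both (1) and (2) follow from the fact that the inverse Gram matrix of a spherical set has non-negative
entries and a positive diagonal. In (1), the difference $\bar x(gA_{T'})-\bar x(C)$ vanishes outside $T$
and equals $f_r(g)$ at each $r\in T\setminus T'$. On $T'$, it is obtained from these values by solving the
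homogeneous harmonic equations. In (2), the difference $\bar x(C)-\bar x(gA_{T'})$ is the inverse Gram
matrix of $T'$ applied to $(\delta_s)_{s\in T'}$.

For (3), it suffices to consider a component of $Z\cup P$ that meets $P$. Let $G$ be its Gram matrix, and
let $y\ge0$ be the restriction of $\bar x(C)$ to it. Then $(Gy)_s\ge\delta_s$, so $Gy$ is non-negative and
non-zero. By the Perron--Frobenius theorem, the least eigenvalue $\mu$ of $G$ has a positive eigenvector
$v$. Then $\mu\,v\cdot y=v\cdot Gy>0$, so $\mu>0$. Hence the component is spherical.
\end{proof}

\subsection{Lowering a path}
Let $w$ be a path from $1$ to $\overline w\in A_U$. A \emph{chain} for $w$ consists of a factorization
$w=w_0\cdots w_l$ and of spherical cosets $C_0=\{1\},\ C_1,\ \ldots,\ C_l=\{\overline w\}$. We require that
each path $w_j$ lie in $C_j$, and that of any two consecutive cosets one contain the other. Some factors may
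be empty. Every such path has a chain, in which its chambers alternate with the rank one cosets of its
edges. Since $X_1=X_{\overline w}=E_*$, the cosets $C_0$ and $C_l$ have height $0$.

\begin{prop}\label{proplower}
If $w$ lies in $L_n$, then types $0,1,2,3e$ transform it into a path in $L_n$ that has a chain whose cosets
all have height $0$.
\end{prop}

\begin{proof}
Take a chain for $w$, and let $\eta$ be the greatest height in it. Its \emph{complexity} is the pair formed
by $\eta$ and the multiset of ranks of the terms of height $\eta$. We compare pairs lexicographically, using
the multiset order on the second entry. This order is well founded. So it suffices to decrease the complexity
when $\eta>0$.

Let $C=C_j=gA_T$ be the last term of height $\eta$, and let $C_\pm=C_{j\pm1}$ be cosets of $A_{T_\pm}$. Then
$h(C_-)\le\eta$ and $h(C_+)<\eta$. There are three cases.

\emph{Case 1: $C_-\subseteq C\subseteq C_+$ or $C_-\supseteq C\supseteq C_+$.} We delete $C$, and attach
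$w_j$ to the larger neighbour.

\emph{Case 2: both $C_-$ and $C_+$ properly contain $C$.} We use the notation of Lemma~\ref{lemheight}. By
part (2), there is $s_+\in P\cap T_+$. Also, either there is $s_-\in P\cap T_-$, or $\delta_s=0$ for all
$s\in T_-$. According to the case, we replace $C$ by the inner terms of
$$C_-\supseteq gA_{T\cup\{s_-\}}\subseteq gA_{T\cup P}\supseteq gA_{T\cup\{s_+\}}\subseteq C_+$$
or of
$$C_-\subseteq gA_{T_-\cup P}\supseteq gA_{T\cup\{s_+\}}\subseteq C_+ .$$
The new terms are spherical by part (3), and have height less than $\eta$ by part (2). They all contain $C$,
so we can attach $w_j$ to the first of them. The word does not change.

\emph{Case 3: both $C_-$ and $C_+$ are properly contained in $C$.} The path $w_j$ runs from some $a\in C_-$
to some $b\in C_+$. By Lemma~\ref{lemheight}(1), there are $r\in T\setminus T_-$ and $q\in T\setminus T_+$
with $f_r(a)\le0$ and $f_q(b)<0$. By Proposition~\ref{propgood}, we may replace $w_j$ by a good path.

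Each edge of this path lies in a coset $g'A_{T\setminus\{r'\}}$ with $f_{r'}(g')\le0$. List these cosets in
order. Put $aA_{T\setminus\{r\}}\supseteq C_-$ at the beginning of the list, and
$bA_{T\setminus\{q\}}\supseteq C_+$ at the end. Between consecutive terms, insert their intersection. By
Lemma~\ref{lemheight}(1), all the cosets obtained have height at most $\eta$. They also have smaller rank than
$C$. We replace $C$ by this sequence.

In each case the path stays in $L_n$ and the complexity decreases.
\end{proof}

\begin{lemm}\label{lemremove}
Suppose that $n>0$, that $w$ lies in $L_n$, and that $w$ has a chain whose cosets all have height $0$. Then
types $0,1,2$ transform $w$ into a path in $L_{n-1}$.
\end{lemm}

\begin{proof}
For $j<l$, let $g_j$ be the end of $w_j$, and let $g_jA_{T_j}$ be the smaller of $C_j$ and $C_{j+1}$. This
coset has height $0$, so the $n$-th layer at $g_j$ is supported over $T_j$. By \eqref{eqtop} and
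\eqref{eqkill}, we have $g_j\Delta_{T_j}^{-1}\in L_{n-1}$.

We show by induction that $w_0\cdots w_j$ can be transformed into a path in $L_{n-1}$ ending at some
$c_j\in g_jA_{T_j}$, followed by a positive path from $c_j$ to $g_j$. Take $c_0=1$. For the inductive step,
the part of the path from $c_{j-1}$ to $g_j$ lies in $C_j$. Put
$$c_j=(c_{j-1}\wedge g_j)\vee g_j\Delta_{T_j}^{-1}.$$
This chamber lies in $L_{n-1}$ by Lemma~\ref{lemjoin}. It lies between $g_j\Delta_{T_j}^{-1}$ and $g_j$, so it
belongs to $g_jA_{T_j}$. By Lemma~\ref{lemfrac}, we may assume that our part of the path goes down to
$c_{j-1}\wedge g_j$, then up to $c_j$, and then up to $g_j$. Its first two pieces lie in $L_{n-1}$, which
completes the induction.

For $j=l-1$, the set $T_j$ is empty, so $c_j=\overline w$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{TH2}]
The transformations preserve $\overline w$, which gives one implication. Conversely, suppose that
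$\overline w\in A_U$, and view $w$ as a path starting at $1$. Each $X_g$ has bounded cohomology, so this path
lies in $L_n$ for some $n\ge0$. Applying Proposition~\ref{proplower} and Lemma~\ref{lemremove} alternately, we
transform it into a path in $L_0$.

Now apply Proposition~\ref{proplower} with $n=0$. We obtain a path $w'$ with a chain whose cosets $gA_T$ all
have height $0$. If such a set $T$ contained some $s\notin U$, then the equation $\delta_s(\bar x)=0$ would
give $2\bar x_s\ge\epsilon_s=1$, and the height would be positive. So $T\subseteq U$ for every coset of the
chain, and $w'$ is a word over $U\cup U^{-1}$.
\end{proof}

Theorem~\ref{TH1} follows by taking $U=\emptyset$.

\begin{proof}[Proof of Corollary~\ref{CO1}]
For (1), take a derivation given by Theorem~\ref{TH1}. It must use type $3e$, and the first use supplies a
factor $(st^2)^{\pm1}$. Reading words backwards preserves the triviality of $\overline w$ and the types
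$0,1,2$. So the same argument, applied to the reversed word, supplies a factor $(t^2s)^{\pm1}$. In (2), there
are no essential pairs.
\end{proof}

\end{document}
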